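\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\newtheorem{iquest}{Question}
\newtheorem*{thmAB}{Theorem AB}
\def\R{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\K{{\cal K}}
\def\B{{\cal B}}
\def\N{{\cal N}}
\def\J{{\cal J}}
\def\D{{\cal D}}
\def\supp{{\rm supp}\,}
\def\Lip{{\rm Lip}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\begin{document}

\title{Most convex bodies in three-space are determined by their chord length distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chord length distribution of a convex body is the distribution of the length of its intersection with a random line. We prove that most convex bodies in $\R^3$, in the sense of Baire category, are determined by this distribution up to congruence among all convex bodies. In higher dimensions the same holds among all convex bodies with $C^1$ boundary. Only the volume, the surface area and the arbitrarily short chords are needed.
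\end{abstract}

\section{Introduction}

A {\it convex body} is a compact convex subset of $\R^d$ with non-empty interior. Unless we say otherwise, $d\geq3$. We write $n=d-1$ and denote the unit sphere of $\R^d$ by $\SS$. The convex bodies form a locally compact space $\K^d$ in the Hausdorff metric. A property holds for {\it most} convex bodies if the exceptions form a set of the first category in $\K^d$. Congruences may reverse orientation.

The {\it chord length distribution} ${\sf L}_K$ of $K\in\K^d$ is the image of the invariant measure on the lines meeting $K$ under the map which sends a line to the length of its intersection with $K$. The {\it distance density} $\varrho_K$ is defined by
$$
\int_K\int_K F(|X-Y|)\,dX\,dY=\int_0^\infty F(r)\varrho_K(r)\,dr .
$$
With a suitable normalization of the invariant measure, Fubini's theorem gives
\begin{equation}\label{chord}
\varrho_K(r)=r^n\int(\ell-r)_+\,d{\sf L}_K(\ell).
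\end{equation}
Thus ${\sf L}_K$ and $\varrho_K$ determine each other. For $d=3$ they are the data obtained by small-angle scattering from randomly oriented copies of $K$. By (\ref{chord}) and the formulas of Crofton and Cauchy, to know $\varrho_K$ on $(0,\delta)$ is to know the volume $|K|$, the surface area of $K$ and the restriction of ${\sf L}_K$ to $(0,\delta)$.

Blaschke asked whether ${\sf L}_K$ determines $K$ up to congruence, see \cite[\S4.2]{san}. Mallows and Clark \cite{mc} found two convex polygons for which it does not. Waksman \cite{wak} showed that such examples are exceptional by reconstructing the polygons of a generic class. O'Hara \cite{oh2} recently proved uniqueness within a generic class of polygons which need not be convex. In higher dimensions balls are known to be determined, see \cite{oh1}, and Boutin and Kemper \cite{bk} proved that a generic finite set is determined by its distances. As far as we know, the generic form of Blaschke's question has remained open.

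\begin{iquest}
Are most convex bodies determined up to congruence by their chord length distribution?
\end{iquest}

More is known about the {\it covariogram} $z\mapsto|K\cap(K+z)|$, which records the chord lengths in each direction separately. By a theorem of Goodey, Schneider and Weil \cite{gsw}, it determines most convex bodies up to translation and reflection in a point. Averkov and Bianchi \cite{ab} obtained a local result in the plane and asked the question which follows it.

\begin{thmAB}
For most planar convex bodies $K$, every convex body whose covariogram agrees with that of $K$ near the origin is a translate of $K$ or of $-K$.
\end{thmAB}

\begin{iquest}
Does Theorem AB hold in higher dimensions?
\end{iquest}

For $d=3$ the answer to both questions is yes. This follows from our main result.

\begin{theorem}\label{main}
Let $d\geq 3$. There is an open dense set ${\cal O}\subseteq\K^d$ such that most $K\in\K^d$ have the following property: if $Q\in{\cal O}$ and $\varrho_Q=\varrho_K$ on some interval $(0,\delta)$, then $Q$ is congruent to $K$. The set ${\cal O}$ contains every convex body with $C^1$ boundary. If $d=3$, then ${\cal O}=\K^3$.
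\end{theorem}

In particular, for every $d\geq3$ the chord length distribution is a complete congruence invariant on a residual subset of $\K^d$. For $d\geq4$ we do not exclude competitors $Q$ from the nowhere dense set $\K^d\setminus{\cal O}$. Note that nothing is lost if ${\sf L}_K$ is normalized to be a probability measure. Indeed, $\int\varrho_K=|K|^2$ and $r^{-n}\varrho_K(r)\to|\SS||K|$ as $r\to0$, so proportional distance densities are equal.

The proof does not exhibit a body with the stated property. As in \cite{gsw,ab}, a compactness argument covers the exceptional bodies by countably many closed sets. If one of them had an interior point, then every small perturbation of some smooth body $K$ could be imitated by a body far from all congruent copies of $K$. We perturb $K$ by wave packets placed along billiard trajectories and conclude that a limit of the imitating bodies contains every jet of $\partial K$. For a suitable $K$ this forces congruence. To apply microlocal analysis to the imitating bodies we first prove that they are smooth. Here we use the parity of the expansion of $\varrho_K$ at zero, which is familiar from \cite{os,oh1}. We also adapt the idea of deriving Sobolev bounds from the leading quadratic terms of heat invariants, used by Osgood, Phillips and Sarnak \cite{ops} and by Smith and Zworski \cite{sz}.

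Section~2 contains the regularity theory and the other preparatory statements. Section~3 is devoted to Theorem~\ref{main}. In Section~4 we deduce the answer to Question~2 for $d=3$ and state two open problems.

\section{Auxiliary results}

Smooth means $C^\infty$. An {\it ovaloid} is a smooth convex body with positive principal curvatures. We translate bodies so that the origin is an interior point, and write $g_K$ for the logarithm of the radial function of $K$. A continuous function $g$ on $\SS$ defines in the same way a star body $Q_g$ with boundary $S_g$. Functions on $\SS$ and on $S_g$ are identified by radial projection. If $g$ is smooth and $\nu$ is the outer unit normal of $S_g$, we call $w=(x\cdot\nu)u$ the {\it normal component} of a variation $u$ of $g$. The pairing $(u,v)=\int uv$ is bilinear.

On $\SS$ or on a smooth $S_g$, put $\|u\|_s=\|(1-\Delta)^{s/2}u\|_{L^2}$ and $\|u\|=\|u\|_0$. Let $\|u\|_\Lip$ be the $W^{1,\infty}$ norm. Given $0<t\leq1$, write $u=u^<+u^>$, where $u^<$ is the spectral component on which $\sqrt{1-\Delta}\leq1/t$. For an integer $M\geq1$ let
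$$
[u]_{t,M}=\bigl(t^{2M}\|u^<\|_{M+1}^2+\|u^>\|_1^2\bigr)^{1/2}.
$$
This norm is at most $\min\{\|u\|_1,t^M\|u\|_{M+1}\}$, and $t^{-M}[u]_{t,M}\to\|u\|_{M+1}\in[0,\infty]$ as $t\to0$. For an even function $\phi$ of $t$ put
$$
\D_t\phi=\sum_{k=0}^M(-1)^k\binom Mk\phi(\sqrt k\,t).
$$
Since $\D_t$ annihilates even polynomials of degree less than $2M$, Taylor's formula gives
\begin{equation}\label{diff}
|\D_t\phi|\leq Ct^j\sup_{[0,\sqrt M]}|\phi^{(j)}|\qquad(0\leq j\leq2M,\ 0<t\leq1).
\end{equation}

For an even Schwartz function $F$ on $\R$ let
$$
P^F(g)=\int_{Q_g}\int_{\R^d\setminus Q_g}F(|X-Y|)\,dY\,dX=|Q_g|\int_{\R^d}F(|X|)\,dX-\int_0^\infty F\varrho_{Q_g}\,dr .
$$
Primes on functionals denote derivatives with respect to $g$. Let $g$ be smooth and put $E(X)=\int F(|X-Y|)(1-2\cdot1_{Q_g}(Y))\,dY$. Differentiation in polar coordinates gives, with integrals over $S_g$,
\begin{equation}\label{var}
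\begin{split}
(P^F)'(g)u&=(E,w),\\
(P^F)''(g)(u,u)&=-2\iint F(|x-y|)w(x)w(y)+\int\bigl((n+1)E+x\cdot\nabla E\bigr)uw .
\end{split}
\end{equation}
Given a real even Schwartz function $f$, we put $f_t(r)=t^{-n-2}f(r/t)$ and $P_t=P^{f_t}$. We write $\hat f(|\xi|)$ for the Fourier transform of $f(|z|)$ on $\R^n$.

Let $\Gamma$ be the manifold of unit speed great circles $\gamma:\R\to\SS$, with its invariant measure. For a vector-valued Lipschitz function $G$ on $\SS$ put $G_\gamma=G\circ\gamma$. A functional is called {\it admissible} if it has the form
\begin{gather*}
\J_t(G)=\int_\Gamma\int_0^\infty\Psi(t,z,p,q)\,dz\,d\gamma,\\
p=\frac{G_\gamma(tz/2)+G_\gamma(-tz/2)}2,\qquad q=\int_{-1/2}^{1/2}G_\gamma'(\theta tz)\,d\theta .
\end{gather*}
Here $\Psi$ is smooth in $(t,p,q)$ and even in $t\in\R$, and $\Psi$ and its derivatives in these variables decrease rapidly in $z$, locally uniformly in $(t,p,q)$.

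On each bounded set of Lipschitz functions, $P_t$ is admissible up to a negligible term. To see this, substitute
$$
X=e^{p+t\tau+t\sigma/2}\gamma(tz/2),\qquad Y=e^{p+t\tau-t\sigma/2}\gamma(-tz/2).
$$
The conditions $X\in Q_g$, $Y\notin Q_g$ become $|\tau|<(zq-\sigma)/2$, and
\begin{gather*}
|X-Y|^2=2e^{2(p+t\tau)}(\cosh t\sigma-\cos tz),\\
t^{-n-2}dX\,dY=c\,(t^{-1}\sin tz)^{n-1}e^{2d(p+t\tau)}\,d\tau\,d\sigma\,dz\,d\gamma .
\end{gather*}
Insert a smooth compactly supported cutoff in the variables $(tz,t\sigma,p+t\tau)$, even in the first two, vanishing for $|tz|\geq2$ and equal to $1$ at all pairs in question with $|X-Y|$ small. On its support $|X-Y|^2/t^2$ is smooth and comparable to $z^2+\sigma^2$. Integration in $\tau$ and $\sigma$ therefore produces a function $\Psi$ as above, and the change $\tau\mapsto-\tau$ shows that it is even in $t$. The omitted part involves only pairs with $|X-Y|\geq c>0$. It is $O(t^\infty)$ together with its derivatives in $t$ and $g$, and we suppress it. This also defines $P_t$ for $t\leq0$, continuously in $t$.

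\begin{lemma}\label{upper}
Let $\J$ be admissible, $M\geq1$ and $B>0$. There is $C$ such that for $0<t\leq1$ and $\|G\|_\Lip\leq B$,
\begin{align}
|\D_t\J'(G)u|&\leq Ct^{2M}(1+\|G\|_{2M+1})\|u\|_1\quad\text{if $G$ is smooth},\label{lin}\\
|\D_t\J(G)|&\leq C([G]_{t,M}+t^M)^2.\label{up}
\end{align}
\end{lemma}

\begin{proof}
Shifts of the parameter preserve the measure on $\Gamma$. Hence
\begin{equation}\label{first}
\J_t'(G)u=\int_\Gamma\bigl(A^0_t(\gamma)u_\gamma(0)+A^1_t(\gamma)u'_\gamma(0)\bigr)\,d\gamma,
\end{equation}
where $A^0_t$ and $A^1_t$ are integrals of shifts of $\Psi_p$ and $\Psi_q$, and are even in $t$. For smooth $G$, the function $\partial_t^{2M}A^i_t$ is a finite sum of integrals, with rapidly decreasing weights, of products of shifts of $\partial^{j_l}a_l$. Here each $a_l$ is a component of $G_\gamma$ or $G'_\gamma$, and $k=\sum j_l\leq2M$. On each circle apply H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\partial^ja\|_{L^{2k/j}}\leq C\|a\|_\infty^{1-j/k}\|a\|_{H^k}^{j/k}$. Integrating over the circles, we get $\|\partial_t^{2M}A_t^i\|_{L^2(\Gamma)}\leq C(1+\|G\|_{2M+1})$. By (\ref{diff}) this proves (\ref{lin}).

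For (\ref{up}) let $G_j=\psi(2^{-j}\sqrt{1-\Delta})G$, where $\psi$ is smooth, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. These multipliers are uniformly bounded on $L^\infty$ and commute with rotations, so $\|G_j\|_\Lip\leq CB$. Also $G_{-1}=0$ and $\D_t\J(0)=O(t^{2M})$. Choose $l$ with $2^l\leq1/t<2^{l+1}$ and put $b_j=2^{Mj}\|G_j-G_{j-1}\|_1$. Then $t^{2M}\sum_{j\leq l}b_j^2\leq C[G]^2_{t,M}$. Applying (\ref{lin}) on the segments $[G_{j-1},G_j]$, we obtain
$$
|\D_t\J(G_l)|\leq Ct^{2M}\Bigl(1+\sum_{j\leq l}2^{-Mj}b_j+\sum_{i\leq j\leq l}2^{-M(j-i)}b_ib_j\Bigr)\leq C([G]_{t,M}+t^M)^2.
$$
Finally, both $\|G-G_l\|_1$ and $t^{2M}\|G_l\|_{2M+1}$ are at most $C[G]_{t,M}$. Expand $\J(G)$ about $G_l$, and use (\ref{lin}) and the direct estimate $|\J''_t(\cdot)(u,u)|\leq C\|u\|_1^2$.
\end{proof}

We shall use the functional calculus on a closed Riemannian manifold \cite[\S4.3]{sog}: if $\Xi$ is a symbol of order $j$ on $\R$, then $\Xi(\sqrt{-\Delta})$ is a pseudodifferential operator with symbol $\Xi(|\xi|)$ modulo order $j-1$. The bounds are uniform on bounded sets of symbols and of smooth non-degenerate metrics.

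\begin{lemma}\label{second}
Let $g$ be smooth and $\Xi_t(\lambda)=t^{-2}(\hat f(0)-\hat f(t\lambda))$. Then, on $S_g$,
$$
\tfrac12P_t''(g)(u,u)=(\Xi_t(\sqrt{-\Delta})w,w)+(R_tw,w),
$$
where $R_t$ is symmetric and even in $t$, and $\partial_t^jR_t:H^s\to H^{s-j-1}$ is bounded for all $j$ and $s$, locally uniformly in $t\in\R$. If $\hat f\in C_c^\infty(0,\infty)$, then $R_0=0$, and $P_t(g)$ and $\|P_t'(g)\|_{-1}$ are $O(t^\infty)$. All bounds are uniform for $g$ in a bounded subset of $C^\infty$.
\end{lemma}

\begin{proof}
Put $L_tw(x)=\int f_t(|x-y|)(w(x)-w(y))\,dy$. By (\ref{var}), $\frac12P_t''(g)(u,u)=(L_tw,w)+(c_tw,w)$ for some function $c_t$. If $u_0$ has normal component $1$, then $(c_t,w)=\frac12P''_t(g)(u_0,u)$. Integration by parts in (\ref{first}) shows that $P_t'(g+\theta u_0)$ has a density which is smooth in $(t,\theta,x)$ and even in $t$. Hence $c_t(x)$ is smooth and even in $t$.

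In a chart $x\mapsto X(x)$, after a cutoff near the diagonal whose effect is negligible, $L_t$ has the symbol
$$
t^{-2}\beta(t,x,t\xi),\qquad\beta(t,x,\eta)=\int b(t,x,z)(1-e^{iz\cdot\eta})\,dz .
$$
Here $b$ is the product of $f(|X(x+tz)-X(x)|/t)$, the cutoff and the area density at $x+tz$. It is smooth in $(t,x)$ with values in the Schwartz space, and $b(-t,x,-z)=b(t,x,z)$. Thus the symbol is even in $t$. Moreover $t^{-2}\beta(0,x,t\xi)=\Xi_t(|\xi|)$, with the Riemannian length of $\xi$. Write $\beta(t,x,\eta)-\beta(0,x,\eta)=t\beta_1(t,x,\eta)$. As $\beta_1(t,x,0)=0$, the rest of the symbol is
$$
\int_0^1\xi\cdot\partial_\eta\beta_1(t,x,\theta t\xi)\,d\theta .
$$
Since $\partial_\eta\beta_1$ is Schwartz in $\eta$, the $j$-th $t$-derivative of this expression is bounded among the symbols of order $j+1$. Similarly, the $j$-th $t$-derivative of $\Xi_t(\lambda)=-\lambda^2\int_0^1(1-\theta)\hat f''(\theta t\lambda)\,d\theta$ is bounded among the symbols of order $j+2$. The functional calculus now gives the first assertion.

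Let $\hat f\in C_c^\infty(0,\infty)$ and $j\geq0$. The formula $\hat\phi(\lambda)=\lambda^{2j+2}\int_\lambda^\infty\hat f(s)s^{-2j-3}\,ds$ defines an even Schwartz function $\phi$ with $f=(2j+n+2+r\partial_r)\phi$. Hence $P_t=(2j-t\partial_t)P^{\phi_t}$, and the Taylor coefficient of $P_t(g)$ at $t^{2j}$ is zero. So $P_t(g)$ vanishes to infinite order at $t=0$ for every smooth $g$, and so do its derivatives in $g$. Since $\Xi_0=0$, the remaining assertions follow.
\end{proof}

Fix $\delta>0$ and write $K\sim Q$ if $\varrho_K=\varrho_Q$ on $(0,\delta)$. This is a closed relation on $\K^d$.

\begin{prop}\label{reg}
Let $Q_0$ be a convex body with $C^1$ boundary and let $M\geq1$. There is a neighbourhood ${\cal U}$ of $Q_0$ with the following property. For all $B,\delta>0$ there is $C$ such that
\begin{equation}\label{tame}
[g_Q]_{t,M}\leq C([g_K]_{t,M}+t^M)\quad(0<t\leq1),\qquad\|g_Q\|_{M+1}\leq C(\|g_K\|_{M+1}+1)
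\end{equation}
whenever $Q\in{\cal U}$, $Q\sim K$ and $\|g_K\|_\Lip\leq B$.
\end{prop}

\begin{proof}
It suffices to prove the first inequality for small $t$. Let $0<\epsilon<1$ and take a smooth $g$ with $\|g_{Q_0}-g\|_\Lip<\epsilon/2$. Limits of supporting hyperplanes are supporting, and $Q_0$ has only one at each boundary point. Hence $u=g_Q-g$ satisfies $\|u\|_\Lip\leq\epsilon$ for all $Q$ in a neighbourhood ${\cal U}$ of $Q_0$. Below, $c$ and $C$ depend only on $Q_0$ and $M$, while $C'$ and the upper bound for $t$ may also depend on $\epsilon,g,B,\delta$. We omit the subscripts in $[\,\cdot\,]_{t,M}$.

Choose $\hat f(\lambda)=e^{-\lambda^2}$. Then
$$
\D_t\Xi(\lambda)=\lambda^2\int_0^1(1-e^{-\theta t^2\lambda^2})^M\,d\theta\geq c\lambda^2\min\{1,t\lambda\}^{2M}.
$$
Let $w$ be the normal component of $u$ on $S_g$. Lemma~\ref{second} and (\ref{diff}) with $j=0,M,2M$ give
$$
\D_tP''(g)(u,u)\geq2c[w]^2-C'\bigl(t^M\|w^<\|_{M+1/2}+\|w^>\|_{1/2}\bigr)^2\geq c[w]^2-C't^{2M}.
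$$
In the last step we interpolated between $\|w^<\|_0$ and $\|w^<\|_{M+1}$ and used $\|w^>\|_{1/2}\leq t^{1/2}\|w^>\|_1$. Comparison of the terms of highest order gives
$$
\|a/(x\cdot\nu)\|_{H^j(\SS)}\leq C\|a\|_{H^j(S_g)}+C'\|a\|_{L^2(S_g)}\qquad(j=1,\,M+1),
$$
since the coefficients of those terms involve only $g$ and $\nabla g$. Taking $a=w^>$ and $a=w^<$, we get $[u]\leq C[w]+C't^M$ for small $t$. Thus
$$
\D_tP''(g)(u,u)\geq c[u]^2-C't^{2M}.
$$

The functional $(G_1,G_2)\mapsto P_t'''(G_1)(G_2,G_2,G_2)$ is admissible. Applying (\ref{up}) to it at $(g+\theta u,u/\epsilon)$, $0\leq\theta\leq1$, we find
$$
|\D_tP'''(g+\theta u)(u,u,u)|\leq C\epsilon[u]^2+C't^{2M}.
$$
By Lemma~\ref{upper}, $|\D_tP(g)|+|\D_tP'(g)u|\leq C't^{2M}$. If $\epsilon$ is small in terms of $Q_0$ and $M$, Taylor's formula yields $\D_tP(g_Q)\geq c[u]^2-C't^{2M}$. On the other hand, $Q\sim K$ implies $P_t(g_Q)=P_t(g_K)+O(t^\infty)$. Hence $\D_tP(g_Q)\leq C'([g_K]+t^M)^2$ by (\ref{up}). As $[g]\leq C't^M$, the proof is complete.
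\end{proof}

\begin{lemma}\label{three}
Let $d=3$, let $K$ be smooth and let $Q\sim K$. Then $\partial Q$ is of class $C^1$.
\end{lemma}

\begin{proof}
A ball of some radius $R$ rolls freely inside $K$. A line entering $K$ at an angle $\alpha$ with the tangent plane has a chord of length at least $2R\sin\alpha$. In terms of the point of entry and the direction, the measure of lines has density $\sin\alpha$. Hence ${\sf L}_Q(0,t)={\sf L}_K(0,t)=O(t^2)$ for small $t$.

Near a boundary point, $Q$ is the epigraph of a convex Lipschitz function $\phi$ on a disc. Let $\psi$ be the restriction of $\phi$ to a line and put
$$
\omega(u)=\psi(u+t)-2\psi(u)+\psi(u-t),\qquad p(u)=\frac{\psi(u+t)-\psi(u-t)}{2t}.
$$
Convexity gives $p'\geq\omega/(2t^2)\geq0$ almost everywhere. The secant over $u\pm t$ has slope $p(u)$. If we lower it by less than $\omega(u)/2$, it meets $Q$ in a chord of length at most $Ct$. In the coordinates of slope and intercept, these lines have measure at least $\int\omega^2\,du/(4t^2)$. Integrating over all vertical planes, we get on a smaller disc $\Omega$
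$$
\int_{|e|=1}\int_\Omega|\phi(z+te)-2\phi(z)+\phi(z-te)|^2\,dz\,de\leq Ct^2\,{\sf L}_Q(0,Ct)=O(t^4).
$$
Therefore $\phi\in H^2(\Omega)$. Suppose that $\phi$ has two subgradients $v\neq v'$ at $z\in\Omega$. Then $(\nabla\phi(z+re)-\nabla\phi(z-re))\cdot e\geq|(v-v')\cdot e|$ almost everywhere. So the integral of $|\nabla^2\phi|$ over almost every small circle about $z$ is at least some $c>0$. This gives $\int_\Omega|\nabla^2\phi|^2\geq c'\int_0^{r_1}dr/r=\infty$. Hence $\phi$ is differentiable and, being convex, of class $C^1$.
\end{proof}

Let $\B\subset\K^d$ be a compact set of bodies with the origin in their interiors. We call $\B$ {\it regular} if every $Q\in\B$ which satisfies $Q\sim K$ for some smooth $K$ and some $\delta$ has $C^1$ boundary. By Lemma~\ref{three}, every such compact set is regular when $d=3$. By Proposition~\ref{reg} with $M=d$ and the Sobolev embedding, every body with $C^1$ boundary has a regular neighbourhood.

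Fix a regular set $\B$. We call $Q$ a {\it partner} of $K$ if $Q\in\B$, $Q\sim K$ and $Q$ is at Hausdorff distance at least $\delta$ from every body congruent to $K$. Let $\N=\N(\B,\delta)$ be the set of bodies which have a partner. The relation of being a partner passes to limits. Since $\B$ is compact, $\N$ is closed.

\begin{cor}\label{comp}
Let $K_0$ be smooth and $M\geq1$. Then {\rm(\ref{tame})} holds with one constant for all $K$ near $K_0$ in $\K^d$ and all partners $Q$ of $K$. In particular, partners of smooth bodies are smooth. If $K_l\to K_0$ in $C^\infty$, then any sequence of partners of the $K_l$ has a subsequence converging in $C^\infty$ to a partner of $K_0$.
\end{cor}

\begin{proof}
The partners of $K_0$ form a compact set of bodies with $C^1$ boundary. Cover it by finitely many open neighbourhoods given by Proposition~\ref{reg}. They contain all partners of all $K$ near $K_0$. The other assertions follow because $M$ is arbitrary.
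\end{proof}

Near a point $x$, the boundary of a smooth convex body is parametrized by $z\mapsto x+z-\phi_x(z)\nu(x)$, with $z$ in the tangent space at $x$. We write $\sum_{j\geq2}p^x_j$ for the Taylor series of $\phi_x$, where $p_j^x$ is homogeneous of degree $j$. The next lemma creates points of large curvature which a partner can reproduce in only boundedly many places.

\begin{lemma}\label{spike}
Let $K$ be an ovaloid and let $X\subset\partial K$ be finite and non-empty. There are $A>0$, an integer $m\geq1$ and ovaloids $K_s$, tending to $K$ in $\K^d$ as $s\to0$, with the following properties for small $s$. The surface $\partial K_s$ agrees with $\partial K$ outside an $O(s)$-neighbourhood of $X$. It is tangent to $\partial K$ at the points of $X$, and its normal curvatures there are at least $5A$. For every partner $Q$ of $K_s$, the points of $\partial Q$ at which some normal curvature exceeds $A$ lie in $m$ balls of radius $O(s)$ centred on $\partial Q$.
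\end{lemma}

\begin{proof}
We choose $A$ below. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$ and put $b(z)=5A\chi(z/R)(\sqrt{1+|z|^2}-1)$. Then $\nabla^2b\geq-CA/R$. For $R$ large and $s$ small, replacing $\phi_x(z)$ by $\phi_x(z)+s^2b(z/s)$ at each $x\in X$ gives an ovaloid $K_s$ of the required shape. The function $b_s=g_{K_s}-g_K$ satisfies $\|b_s\|_j=O(s^{2+n/2-j})$.

Apply Corollary~\ref{comp} with $K_0=K$, $M=d$ and $t^M=\|b_s\|_1$. For small $s$ we get $[g_Q]_{t,M}\leq C_1t^M$, where $C_1$ does not depend on $A$. So $g_Q^<$ is bounded in $C^2$ independently of $A$. Put $v=g_Q^>$. We can now fix $A$ so that the normal curvatures of $Q$ are at most $A$ wherever $|\nabla^2v|\leq1$. By (\ref{tame}), $\|v\|_1=O(s^{1+n/2})$ and $\|v\|_{M+1}=O(s^{1+n/2-M})$. The rescaled Sobolev inequality reads
$$
|\nabla^2v(\omega)|^2\leq Cs^{-n-2}\int_{B(\omega,s)}\Bigl(|\nabla v|^2+s^{2M}\sum_{j=1}^{M+1}|\nabla^jv|^2\Bigr).
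$$
The right side remains bounded as $s\to0$ even if the integral is taken over all of $\SS$. Hence a $2s$-separated subset of $\{|\nabla^2v|>1\}$ has boundedly many points. Take a maximal one.
\end{proof}

We now use the semiclassical calculus, for which we refer to \cite{zw}. The parameter $h$ tends to $0$ along a sequence, and we pass to subsequences freely. A family $u=u_h$, bounded in $L^2$, is {\it localized} in a compact set of covectors if $u={\rm Op}_h(a)u+O(h^\infty)$ in $C^\infty$ whenever $a\in C_c^\infty$ equals $1$ near that set. Its {\it defect measure} $\mu$ is given by $\int a\,d\mu=\lim({\rm Op}_h(a)u,\bar u)$. Families localized in disjoint sets are asymptotically orthogonal, and complex conjugation changes the sign of covectors.

Let $Q$ be a smooth convex body and $S_h=S_{g_h}$, where $g_h\to g_Q$ in $C^\infty$. Put $\Lambda=h\sqrt{-\Delta}$ on $S_h$. For $k>0$ and real $\chi\in C_c^\infty(0,\infty)$ define $T=T[k,\chi]$ on $L^2(S_h)$ by
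$$
Tu(x)=\Bigl(\frac k{2\pi h}\Bigr)^{n/2}\int_{S_h}e^{ik|x-y|/h}\,\frac{\chi(|x-y|)}{|x-y|^{n/2}}\,u(y)\,dy .
$$
Note that $(Tu,v)=(u,Tv)$. The {\it angles} of a chord joining two points of $\partial Q$ are those it makes with the tangent hyperplanes at its ends. We identify covectors and vectors. A covector $(y,\xi)$ of $\partial Q$ with $|\xi|<k$ determines a chord from $y$, whose unit direction $\theta$ has tangential component $\xi/k$. We call it the {\it $k$-chord} of $(y,\xi)$. Let $r$ be its length, $y'$ its other end, and $\alpha,\alpha'$ its angles at $y,y'$. The billiard map is $\beta_k(y,\xi)=(y',\xi')$, where $\xi'$ is the tangential component of $k\theta$ at $y'$. Thus $|\xi|=k\cos\alpha$ and $|\xi'|=k\cos\alpha'$.

\begin{lemma}\label{fio}
{\rm(a)} $\|T\|=O(h^{-1/2})$.

{\rm(b)} Suppose that all chords with length in $\supp\chi$ have angles at most $\bar\alpha$. If $\psi$ is bounded and vanishes near $[k\cos\bar\alpha,k]$, then $\|T\psi(\Lambda)\|=O(h^\infty)$.

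{\rm(c)} Let $u$ be localized in a compact set $Z\subset\{|\xi|<k\}$ and have defect measure $\mu$. Then $Tu$ is bounded and localized in $\beta_k(Z)$. Its defect measure is the image under $\beta_k$ of $\chi(r)^2(\sin\alpha\sin\alpha')^{-1}\mu$.

{\rm(d)} In {\rm(c)}, let $u'$ be another bounded family. Suppose that the defect measures of $u$ and $u'$ are carried by $\{|\xi|^2\leq k^2(1-b^2)\}$, where $b>0$. Let $G$ be the set of covectors whose $k$-chord has length in $\supp\chi$. Then
$$
\limsup|(Tu,u')|\leq b^{-1}\max|\chi|\;\mu(G)^{1/2}\limsup\|u'\|.
$$
\end{lemma}

\begin{proof}
The mixed Hessian of $|x-y|$ on $\partial Q\times\partial Q$ is the form $-r^{-1}\,\pi v\cdot\pi v'$, where $\pi$ is the orthogonal projection along the chord. The absolute value of its determinant is $r^{-n}\sin\alpha\sin\alpha'$. If one angle is zero, then by convexity the two tangent hyperplanes coincide, and the rank is $n-1$. So the rank is always at least $n-1$. By H\"ormander's theorem \cite[\S2.1]{sog}, an oscillatory integral operator in $n-1$ variables with frequency $1/h$ and non-degenerate mixed Hessian has norm $O(h^{(n-1)/2})$. Freezing locally one coordinate of $x$ and one of $y$, we get (a).

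The differential in $y$ of the phase $k|x-y|$ has length $k\cos\alpha$. Integration by parts gives (b).

Over $\{|\xi|<k\}$ the phase is a non-degenerate generating function of $\beta_k$. There $T$ is a Fourier integral operator of order zero associated with $\beta_k$. The squared modulus of its symbol is the squared amplitude divided by the determinant of the mixed Hessian, that is, $\chi(r)^2/(\sin\alpha\sin\alpha')$. Egorov's theorem gives (c). All these estimates are uniform under small $C^\infty$ perturbations of the surface, so they apply to $S_h$.

For (d), insert in $(Tu,u')$ a cutoff to a small neighbourhood of $\{|\xi'|^2\leq k^2(1-b^2)\}$. This changes the pairing by $o(1)$. Apply the Cauchy--Schwarz inequality and (c), and shrink the neighbourhood.
\end{proof}

The next lemma transfers waves from a body to a partner.

\begin{lemma}\label{transfer}
Let $K$ be an ovaloid in the interior of $\N$. Let $W=W_h$ be a bounded family of real functions on $\partial K$, localized in a compact set. Then there are a partner $Q$ of $K$, surfaces $S_h\to\partial Q$ as above and real functions $V=V_h$ on $S_h$ with $\|V\|=O(h^{-2})$ such that
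\begin{align}
(\psi(\Lambda)V,V)&=(\psi(\Lambda)W,W)+O(h^{3/4})&&\text{for all real }\psi\in C_c^\infty(0,\infty),\label{loc}\\
(T[k,\chi]V,V)&=(T[k,\chi]W,W)+o(1)&&\text{for all }k>0,\ \chi\in C_c^\infty(0,r_0).\label{nonloc}
\end{align}
Here $r_0\leq\delta$ is any number such that all chords of $K$ and $Q$ shorter than $r_0$ have angles at most $\pi/4$. The operators on the right act on $\partial K$.
\end{lemma}

\begin{proof}
Let $N=10d$. Since $\|W\|_j=O(h^{-j})$, the function $g_K+h^NW/(x\cdot\nu)$ defines an ovaloid in $\N$ for small $h$. Choose a partner $Q_h$ of it. We may assume that $Q_h$ tends to a partner $Q$ of $K$. By Corollary~\ref{comp}, $\|g_{Q_h}\|_N=O(1)$ and, for each $M$ and all sufficiently small $h$,
$$
[g_{Q_h}]_{t,M}\leq C_M(h^{N-1}+t^M)\qquad(0<t\leq1).
$$
Let $M(h)\to\infty$ so slowly that this holds for $M=M(h)$ and $2C_{M(h)}\leq h^{-1/8}$. Take $t=h^{N/M(h)}$ and put $g_h=g_{Q_h}^<$, $v=g_{Q_h}^>$. Then $\|v\|_1\leq h^{N-9/8}$. For each fixed $j$, the norm $\|g_h\|_{j+1}\leq C_j(t^{-j}h^{N-1}+1)$ is bounded. Thus $g_h\to g_Q$ in $C^\infty$. Interpolation gives $\|v\|_\infty\leq C\|v\|_d=O(h^{N-d-1})$. Let $h^NV$ be the normal component of $v$ on $S_h=S_{g_h}$. Then $\|V\|_1=O(h^{-9/8})$.

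We use two kernels $F$. The first is $h^2f_h$ with $\hat f=-\psi$. The second is the kernel of $T[k,\chi]$. For both, the values of $P^F$ at $Q_h$ and at the perturbed ovaloid differ by $O(h^\infty)$. Both have norm $O(h^{-n-2})$ in $C^2(\R^d)\cap L^1(\R^d)$. By differentiation in polar coordinates, the remainder in
$$
P^F(g_h+v)=P^F(g_h)+(P^F)'(g_h)v+\tfrac12(P^F)''(g_h)(v,v)+\text{remainder}
$$
is $O(h^{-n-2}\|v\|_\infty^3)=O(h^{2N+1})$. The same holds for the expansion about $g_K$, as does everything below.

For the first kernel, Lemma~\ref{second} shows that the terms of orders zero and one are $O(h^\infty)$. It also gives $R_h=O(h)$ from $H^1$ to $H^{-1}$. So the quadratic term is $h^{2N}$ times $(\psi(\Lambda)V,V)+O(h^3\|V\|_1^2)$. This proves (\ref{loc}).

For the second kernel, let $X$ be near $S_h$ and $r$ near $\supp\chi$. The sphere of radius $r$ about $X$ is uniformly transversal to $S_h$. Hence the area $a(X,r)$ of its intersection with $Q_{g_h}$ is smooth, with bounds independent of $h$. Differentiating $\iint F(|X-Y|)$ under dilations of the body, we see that $\varrho=\varrho_{Q_{g_h}}$ satisfies
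$$
(2d-1)\varrho(r)-r\varrho'(r)=2\int_{S_h}a(x,r)\,x\cdot\nu\,dx .
$$
So $\varrho$ is also uniformly smooth near $\supp\chi$. Integration by parts in $r$ shows that $P^F(g_h)$ is $O(h^\infty)$, and that $E$ and $\nabla E$ in (\ref{var}) are $O(h^\infty)$ on $S_h$. What remains of the expansion is $-h^{2N}(TV,V)$. This proves (\ref{nonloc}).
\end{proof}

The last two lemmas concern jets. A formal series $\sum_{j\geq2}p_j$ on $\R^n$ is called {\it marked} if, in some orthonormal coordinates, for each $i\leq n$ there are an odd $j(i)$ and an $l(i)$ with
$$
p_{j(i)}(z)=z_i|z|^{j(i)-1},\qquad p_{l(i)}(z)=z_i^{l(i)}.
$$

\begin{lemma}\label{alg}
Let $\sum p_j$ be marked and let $\sum\tilde p_j$ be another formal series. Suppose that for each $e$ in a subset of positive measure of the unit sphere of $\R^n$ there is a unit vector $\eta$ with $\tilde p_j(\eta)=p_j(e)$ for all $j$. Then there is an orthogonal map $O$ with $\tilde p_j=p_j\circ O$ for all $j$.
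\end{lemma}

\begin{proof}
Let $O=(\tilde p_{j(1)},\dots,\tilde p_{j(n)})$ on the unit sphere. For $e$ and $\eta$ as in the statement, $e=O(\eta)$. Consider the set of $\eta$ such that $|O(\eta)|=1$ and $\tilde p_j(\eta)=p_j(O(\eta))$ for all $j$. Its image under $O$ has positive measure, so the set itself has positive measure. By analyticity it is the whole sphere. On each great circle, $O_i$ is a trigonometric polynomial whose $l(i)$-th power $\tilde p_{l(i)}$ has degree at most $l(i)$. Hence $O_i$ has degree at most one there, and it is odd. So the extension of $O$ which is homogeneous of degree one is linear on every plane, and therefore linear. It preserves the unit sphere.
\end{proof}

We say that a boundary point $y$ of one smooth body {\it matches} a boundary point $x$ of another if the Taylor series of $\phi_y$ and $\phi_x$ agree up to an isometry of the tangent spaces.

\begin{lemma}\label{jets}
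The ovaloids $K$ with the following property are dense in $\K^d$. If a smooth convex body $Q$ has the same surface area as $K$, and every point of $\partial K$ is matched by a point of $\partial Q$, then $Q$ is congruent to $K$.
\end{lemma}

\begin{proof}
Let ${\sf H}$ be the mean curvature and $\Theta_K=({\sf H},\Delta{\sf H},\dots,\Delta^{2n}{\sf H}):\partial K\to\R^{2n+1}$. Up to terms of lower order, $\Delta^j{\sf H}$ is a non-zero multiple of $\Delta^{j+1}g_K$. So the $1$-jet of $\Theta_K$ at a point depends submersively on the $(4n+3)$-jet of $g_K$. Failure of immersion has codimension $n+2>n$, and a double point has codimension $2n+1>2n$. By the jet and multijet transversality theorems \cite[Ch.~II]{gg}, $\Theta_K$ is an embedding for a $C^\infty$-dense set of ovaloids. Ovaloids are dense in $\K^d$, so it suffices to treat such a $K$.

Let $Z$ be the closed set of points of $\partial Q$ which match some point of $\partial K$. Near $Z$ define a smooth map $\pi$ to $\partial K$ as the composition of $\Theta_Q$, a retraction onto $\Theta_K(\partial K)$ and $\Theta_K^{-1}$. If $y$ matches $x$, then $\pi(y)=x$, and $d\pi_y$ is an isometry preserving the second fundamental form. Since $\pi(Z)=\partial K$, the area formula shows that $Z$ has at least the area of $\partial K$, which is the area of $\partial Q$. As $Z$ is closed, $Z=\partial Q$. Thus $\pi$ preserves both fundamental forms everywhere. By the uniqueness theorem for connected hypersurfaces it is the restriction of a congruence.
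\end{proof}

\section{Proof of Theorem~\ref{main}}

We keep $\B$, $\delta$ and $\N$ as in Section~2. The main step is to reproduce normal sections on a partner.

\begin{prop}\label{sections}
Let $K$ be an ovaloid in the interior of $\N$. Let $X\subset\partial K$ be finite and non-empty, with $p_3^x\neq0$ for $x\in X$. Then there are a partner $Q$ of $K$ and a finite set $Y\subset\partial Q$ with the following property. For each $x\in X$ and each unit tangent vector $e$ at $x$ there are $y\in Y$ and a unit tangent vector $\eta$ at $y$ such that $p_j^y(\eta)=p_j^x(e)$ for all $j$.
\end{prop}

\begin{proof}
Take $A$, $m$ and $K_s$ from Lemma~\ref{spike}. We shall prove the following.

\smallskip\noindent{\it Claim.} Take finitely many pairs $(x,e)$ as in the statement with $p_3^x(e)\neq0$, an integer $q\geq1$ and a sufficiently small $\tau>0$. Then there are a partner $Q$ of $K$ and a set $Y\subset\partial Q$ of at most $m$ points such that for each pair some $(y,\eta)$ with $y\in Y$ satisfies $\phi_y(u\eta)=\phi_x(ue)$ for at least $q$ values $u\in[\tau,2\tau]$.
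\smallskip

This suffices. Let the finite families exhaust a countable dense set of pairs, and let $q\to\infty$ and $\tau\to0$. By Corollary~\ref{comp} and a diagonal argument we may assume that the bodies $Q$ converge in $C^\infty$, and that the sets $Y$ and the $(y,\eta)$ attached to each pair converge. Rolle's theorem gives equality of the Taylor series in the limit. By continuity the conclusion extends to all $e$.

\smallskip\noindent{\it Step 1. Parameters.} The partners of $K$ form a $C^\infty$-compact set, and normals converge when convex bodies converge to a smooth one. So there is $r_0\leq\delta$ such that, for small $s$, all chords of $K_s$ and of its partners shorter than $r_0$ have angles at most $\pi/4$. Put
$$
J=2^{12}mq+2m^2,\qquad\epsilon=1/(48J),
$$
and fix an integer $L>16/\epsilon^2$. Assign to the pairs distinct numbers $a$ from $\{4,4^2,4^3,\dots\}$. We describe the construction for one pair $(x,e)$. It is carried out for all pairs at once.

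Choose distinct $u_1,\dots,u_J\in[\tau,2\tau]$ and let $z_j=x+u_je-\phi_x(u_je)\nu(x)$. Let $r_j$ be the length of the chord $[x,z_j]$, and $\alpha_j,\alpha_j'$ its angles at $x,z_j$. Taylor's formula gives
$$
\sin\alpha_j=p_2^x(e)u_j+O(\tau^2),\qquad\sin\alpha_j'-\sin\alpha_j=p_3^x(e)u_j^2+O(\tau^3).
$$
Put $k_j=a/\cos\alpha_j$ and $a_j=k_j\cos\alpha_j'$. Then $k_j-a$ is comparable to $\tau^2$, while $0<|a_j-a|=O(\tau^3)$. For small $\tau$, the $r_j$ are distinct and less than $r_0$, and
$$
z_j\notin X,\qquad\tfrac12<\sin\alpha_j/\sin\alpha_j'<2,\qquad[k_j/\sqrt2,k_j]\subset(a/2,2a).
$$
Moreover, there is an open interval $I\subset(a/2,2a)$ which contains $a$ and all $a_j$ and satisfies
\begin{equation}\label{I}
\lambda^2\leq k_j^2\bigl(1-\tfrac14\sin^2\alpha_j\bigr)\qquad(\lambda\in I,\ 1\leq j\leq J).
\end{equation}

Take $\sigma>0$ so small that $0,r_1,\dots,r_J,r_0$ are more than $8\sigma$ apart. Let $\chi_j$ be supported within $\sigma$ of $r_j$, with $0\leq\chi_j\leq\sin\alpha_j$ and $\chi_j=\sin\alpha_j$ near $r_j$. Next take $s<\sigma$ so small that $K_s$ is in the interior of $\N$, that $\partial K_s=\partial K$ near each $z_j$, and that the balls in Lemma~\ref{spike} have radius less than $\sigma/2$.

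Let $\kappa\geq5A$ be the normal curvature of $K_s$ at $(x,e)$. The last parameter is a small angle $\alpha\in(0,\sigma)$. Put $k_0=a/\cos\alpha$. Take $\chi_0\in C_c^\infty(0,4\alpha/\kappa)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $[\alpha/\kappa,3\alpha/\kappa]$. Write $T_j=T[k_j,\chi_j]$ for $0\leq j\leq J$. From now on norms and pairings of bounded families stand for their limits as $h\to0$, unless $h$ is displayed. The symbol $o(1)$ refers to $\alpha\to0$ with the earlier parameters fixed.

\smallskip\noindent{\it Step 2. Waves on $\partial K_s$.} A short chord of length $r$ has both angles equal to
\begin{equation}\label{short}
\tfrac12\kappa'r+O(r^2),
\end{equation}
where $\kappa'$ is the normal curvature at its initial point in its direction. By Corollary~\ref{comp} this is uniform over $K_s$ and its partners. Thus the first $L$ chords of the $\beta_{k_0}$-orbit of $(x,ae)$ have angles $(1+o(1))\alpha$ and lengths $(2+o(1))\alpha/\kappa$. The first $L+1$ points of the orbit are distinct and tend to $(x,ae)$ as $\alpha\to0$.

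Let $w_0$ be a wave packet of norm one localized at $(x,ae)$, and let $w_{l+1}$ be $T_0w_l$ divided by its norm. Put
$$
U=(2L)^{-1/2}\sum_{l=0}^{L-1}w_l,\qquad W_0=U+\overline U,\qquad W_1=\epsilon\sum_{j=1}^J\bigl(T_jU+\overline{T_jU}\bigr).
$$
By Lemma~\ref{fio}(c), $W_0$ and $W_1$ are localized in finite sets of covectors. We call the lengths of these covectors their {\it frequencies}. The frequencies of $W_0$ have the form $k_0\cos((1+o(1))\alpha)$. The family $T_jU$ is localized near $z_j$, with frequencies $a_j+o(1)$. So for small $\alpha$ the frequencies of $W_0$ and $W_1$ form disjoint subsets of $I$. Lemma~\ref{fio}(c) also gives
$$
\|W_0\|=1,\qquad\tfrac14\leq\|T_jU\|^2\leq1,\qquad\|W_1\|^2\leq2J\epsilon^2
$$
and
\begin{equation}\label{K0}
(T_0W_0,W_0)=2(T_0U,\overline U)=\Bigl(1-\frac1L\Bigr)\frac{1+o(1)}{\alpha}.
\end{equation}

Let $j\geq1$. Then $(T_jW_0,W_0)=0$, because $W_0$ is localized near $x$. Also $(T_j\overline U,W_1)=0$, because the chords issuing from the covectors of $\overline U$ point away from all the $z_i$. Hence $(T_jW_0,W_1)=\epsilon\|T_jU\|^2$. By (\ref{I}) and Lemma~\ref{fio}(d), $|(T_jW_1,W_1)|\leq4J\epsilon^2$. Thus
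\begin{equation}\label{Kj}
|(T_j(W_0+W_1),W_0+W_1)|\geq\epsilon/2-4J\epsilon^2 .
\end{equation}

\smallskip\noindent{\it Step 3. Transfer.} Let $W$ be the sum of $W_0+W_1$ over all pairs. Lemma~\ref{transfer} gives a partner $Q$ of $K_s$ and functions $V$. For our pair choose $\psi_0,\psi_1\in C_c^\infty(I)$ with disjoint supports, such that $\psi_i=1$ near the frequencies of $W_i$ and $\supp\psi_0\subset(0,k_0)$. Put $V_i=\psi_i(\Lambda)V$. By (\ref{loc}), $\|V_i\|=\|W_i\|$, and the defect measure of $V_i$ is carried by the covectors whose length is a frequency of $W_i$. We assert that
\begin{equation}\label{eq}
\begin{split}
(T_0V_0,V_0)&=(T_0W_0,W_0),\\
(T_j(V_0+V_1),V_0+V_1)&=(T_j(W_0+W_1),W_0+W_1)\qquad(1\leq j\leq J).
\end{split}
\end{equation}

For $j\geq1$ choose $\psi\in C_c^\infty(a/2,2a)$ which vanishes near all frequencies of $W$ and satisfies $\psi_0+\psi_1+\psi=1$ near $[k_j/\sqrt2,k_j]$. By Lemma~\ref{fio}(b), we may replace $V$ in $(T_jV,V)$ by $V_0+V_1+\psi(\Lambda)V$. By (\ref{loc}), $\|\psi(\Lambda)V\|^2=O(h^{3/4})$. So the term quadratic in $\psi(\Lambda)V$ is $O(h^{1/4})$ by Lemma~\ref{fio}(a). The mixed terms tend to zero by Lemma~\ref{fio}(c). The same reduction applies to $W$, and (\ref{nonloc}) gives the second line of (\ref{eq}).

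For $j=0$, formula (\ref{short}) allows $\bar\alpha=O(\alpha)$ in Lemma~\ref{fio}(b). For small $\alpha$, the only frequencies of $W$ in $[k_0\cos\bar\alpha,k_0]$ are those of $W_0$. The same argument gives the first line of (\ref{eq}).

\smallskip\noindent{\it Step 4. Concentration of $V_0$.} Let $G_j$ be the set of covectors of $\partial Q$ whose $k_j$-chord has length in $\supp\chi_j$. Let $\mu_0$ be the defect measure of $V_0$, which has mass one. By (\ref{K0}), (\ref{eq}) and Lemma~\ref{fio}(d) with $b=(1+o(1))\alpha$,
$$
\mu_0(G_0)\geq(1-1/L)^2-o(1)\geq1-\epsilon^2/4 .
$$
The $k_0$-chord of a covector in $G_0\cap\supp\mu_0$ has initial angle $(1+o(1))\alpha$ and length at most $4\alpha/(5A)$. By (\ref{short}) it starts at a point with a normal curvature greater than $A$, if $\alpha$ is small. By Lemma~\ref{spike}, all such points are within $\sigma/2$ of a set $Y\subset\partial Q$ of at most $m$ points. This set is the same for all pairs.

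Take a smooth $0\leq\zeta\leq1$ which equals $1$ within $\sigma/2$ of $Y$ and is supported within $\sigma$ of $Y$. Put $V'=\zeta V_0$ and $V''=(1-\zeta)V_0+V_1$. Then
$$
\|V''\|\leq\epsilon/2+\epsilon\sqrt{2J}\leq2\epsilon\sqrt J .
$$

\smallskip\noindent{\it Step 5. Counting chords.} Call $j\geq1$ {\it good} if $r_j$ is not within $4\sigma$ of a distance between points of $Y$. At least $J-m^2\geq J/2$ indices are good, and for these $(T_jV',V')=0$. Take a smooth $0\leq\zeta_j\leq1$ which equals $1$ at the points $z$ with $\bigl||z-y|-r_j\bigr|\leq3\sigma$ for some $y\in Y$, and which is supported in the analogous set with $4\sigma$. Then $T_jV'=\zeta_jT_jV'$ and $\sum_j\zeta_j^2\leq m$.

Let $\mu=\zeta^2\mu_0$ be the defect measure of $V'$. By (\ref{I}) and Lemma~\ref{fio}(d),
$$
|(T_jV',V'')|\leq2\mu(G_j)^{1/2}\|\zeta_jV''\|,\qquad|(T_jV'',V'')|\leq8J\epsilon^2 .
$$
For good $j$, we conclude from (\ref{Kj}) and (\ref{eq}) that
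$$
4\mu(G_j)^{1/2}\|\zeta_jV''\|\geq\epsilon/2-12J\epsilon^2=\epsilon/4 .
$$
Summation and the Cauchy--Schwarz inequality give
$$
\epsilon J/8\leq8\epsilon\sqrt{mJ}\Bigl(\sum_{j=1}^J\mu(G_j)\Bigr)^{1/2},\qquad\text{so}\qquad\sum_{j=1}^J\mu(G_j)\geq\frac J{2^{12}m}\geq q .
$$
The mass of $\mu$ is at most one. Hence some $(y,\xi)\in\supp\mu$ belongs to at least $q$ of the sets $G_1,\dots,G_J$. The point $y$ is within $\sigma$ of $Y$, and $|\xi|=a+o(1)$. Put $\eta=\xi/|\xi|$. For $q$ values of $j$, a chord of $Q$ leaves $y$ above the direction $\eta$ at an angle $\alpha_j+o(1)$ and has length within $\sigma$ of $r_j$. We take $\alpha$ so small that these errors in the angles are less than $\sigma$.

Now let $\sigma\to0$. Along a subsequence the $q$ indices are fixed, $Q$ converges to a partner of $K$, and $Y$, $y$, $\eta$ and $\nu(y)$ converge. In the limit $y\in Y$, and for these indices the boundary contains the point
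$$
y+r_j(\eta\cos\alpha_j-\nu(y)\sin\alpha_j)=y+u_j\eta-\phi_x(u_je)\nu(y).
$$
Since $\tau$ is small, this means that $\phi_y(u_j\eta)=\phi_x(u_je)$. The Claim is proved.
\end{proof}

\begin{theorem}\label{nowhere}
For every regular $\B$ and every $\delta>0$, the closed set $\N(\B,\delta)$ is nowhere dense in $\K^d$.
\end{theorem}

\begin{proof}
Otherwise its interior contains an ovaloid $K$ with the property in Lemma~\ref{jets}. Let $X_l$ be a finite $1/l$-net in $\partial K$. Finitely many Taylor coefficients of $\phi_x$ of degrees greater than $l$ can be prescribed by a change which is supported near $x$ and arbitrarily small in $C^l$. Indeed, it suffices to add a polynomial multiplied by a cutoff of small support. Adding a small cubic term as well, we obtain ovaloids $K_l\to K$ in $C^\infty$ such that at each $x\in X_l\subset\partial K_l$ the Taylor series is marked and $p_3^x\neq0$.

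For large $l$, Proposition~\ref{sections} gives a partner $Q_l$ of $K_l$ and a finite set $Y$. For $x\in X_l$, the directions $e$ served by a given $y\in Y$ form a closed set. One of these finitely many sets has positive measure. By Lemma~\ref{alg}, the corresponding $y$ matches $x$. By Corollary~\ref{comp}, a subsequence of $Q_l$ converges in $C^\infty$ to a partner $Q$ of $K$. Every point of $\partial K$ is then matched by a point of $\partial Q$. The surface areas are equal because $Q\sim K$. By Lemma~\ref{jets}, $Q$ is congruent to $K$, contrary to the definition of a partner.
\end{proof}

To finish the proof of Theorem~\ref{main}, let ${\cal O}$ consist of all translates of bodies which lie in the interior of some regular set. This set is open. By the remarks after Lemma~\ref{three}, it contains all bodies with $C^1$ boundary, so it is dense, and it equals $\K^3$ if $d=3$. Since $\K^d$ is separable, countably many regular sets $\B_i$ suffice to produce ${\cal O}$. Suppose that $Q\in{\cal O}$ is not congruent to $K$ and that $\varrho_Q=\varrho_K$ near zero. The congruence class of $K$ is closed, so $K\in\N(\B_i,1/j)$ for some $i$ and $j$. By Theorem~\ref{nowhere}, the union of these sets is of the first category. \qed

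\section{Concluding remarks}

The function $r^{-n}\varrho_K(r)$ is proportional to the mean of the covariogram over the sphere of radius $r$. Theorem~\ref{main} therefore gives the following answer to Question~2, which is complete for $d=3$.

\begin{prop}
For most $K\in\K^d$, every $Q\in{\cal O}$ whose covariogram agrees with that of $K$ near the origin is a translate of $K$ or of $-K$.
\end{prop}

\begin{proof}
For most $K$, Theorem~\ref{main} shows that $Q$ is a translate of $OK$ with $O$ orthogonal. The one-sided derivative of the covariogram at the origin in a unit direction $\theta$ is $-b_K(\theta)$, where $b_K(\theta)$ is the volume of the projection of $K$ along $\theta$. So $b_K$ is $O$-invariant. It remains to see that for most $K$ this forces $O=\pm{\rm Id}$.

The bodies for which $b_K$ is invariant under some orthogonal map at distance at least $1/j$ from $\pm{\rm Id}$ form a closed set. Consider the polytopes whose facet normals $\nu_i$ are such that the numbers $|\nu_i\cdot\nu_l|$, $i<l$, are distinct and lie in $(0,1)$. They are dense in $\K^d$. For such a polytope $b_K(\theta)=\sum c_i|\theta\cdot\nu_i|$ with $c_i>0$, so an orthogonal symmetry of $b_K$ permutes the lines $\R\nu_i$. By our assumption it fixes each line and acts on all of them by the same sign. Thus it is $\pm{\rm Id}$, and the closed sets above are nowhere dense.
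\end{proof}

Proposition~\ref{reg} and Lemma~\ref{three} involve no genericity. They show that a convex body in $\R^3$ with the chord length distribution of a smooth convex body is itself smooth. Lemma~\ref{three} is the only place where $d=3$ is used. Its proof fails for $d\geq4$, since a convex function of three or more variables can belong to $H^2$ and have a conical point. A positive answer to the next question would give ${\cal O}=\K^d$ in every dimension.

\begin{quest}
Let $d\geq4$, let $K$ be a smooth convex body, and let $Q$ be a convex body with $\varrho_Q=\varrho_K$ near zero. Must $\partial Q$ be of class $C^1$?
\end{quest}

We used the convexity of the competitor for compactness and for the fact that a line has only one chord. The distance density makes sense without it.

\begin{quest}
Are most convex bodies in $\R^3$ determined by their distance density among all measurable sets, up to congruence and null sets?
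\end{quest}

\end{document}
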